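# The Cahn–Hilliard transition with Onsager mobility, without center manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Sengul and Wang classified the first phase transition of the Cahn–Hilliard equation with concentration-dependent mobility in a box. Their proof uses a center manifold for quasilinear equations in Nikolskii spaces. We give a proof in $H^2$ that needs no center manifold. The equilibria, their stability and the type of the transition are read off from one quartic expansion of the free energy, which does not contain the mobility. The dynamics is controlled by one estimate: a time-$\tau$ map is $C^1$-close to a projection.

## 1. The theorem

Let $\Omega=\prod_{i=1}^3(0,L_i)$, where $L_1=\dots=L_m=L$ and $L_j<L$ for $j>m$. Put $\rho=\pi^2/L^2$, and let $\langle\cdot\rangle$ be the average over $\Omega$. Fix $\alpha,\gamma,R>0$ and $\bar u\in(0,1)$. At temperature $T$, set
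$$\Psi(s)=RT\big(s\ln s+(1-s)\ln(1-s)\big)+\gamma s(1-s),\qquad V(s)=\Psi(\bar u+s)-\Psi(\bar u)-\Psi'(\bar u)s.$$
Then $V(s)\ge-\gamma s^2$ and $V'(s)=\sum_{n\ge1} b_ns^n$, where
$$b_1=\frac{RT}{\bar u(1-\bar u)}-2\gamma,\qquad b_n=\frac{RT}{n}\big((1-\bar u)^{-n}-(-\bar u)^{-n}\big)\quad(n\ge2).$$

The deviation $u$ of the concentration from $\bar u$ satisfies
$$u_t=\operatorname{div}\big(H(u)\nabla\mu(u)\big),\qquad \mu(u)=-\alpha\Delta u+V'(u)-\langle V'(u)\rangle,\tag{1}$$
with $\partial_\nu u=\partial_\nu\Delta u=0$ and $\langle u\rangle=0$. The mobility $H$ is smooth and positive. The map $\mu$ is the gradient of the free energy
$$E(u)=\big\langle\tfrac\alpha2|\nabla u|^2+V(u)\big\rangle .$$
Our phase space is $X=\{u\in H^2:\partial_\nu u=0,\ \langle u\rangle=0\}$, with norm $\|u\|=\langle(\Delta u)^2\rangle^{1/2}$.

The critical temperature, assumed positive, is $T_c=\bar u(1-\bar u)(2\gamma-\alpha\rho)/R$. We use the parameter
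$$\varepsilon=-b_1-\alpha\rho=\frac{R(T_c-T)}{\bar u(1-\bar u)}.$$
At $T=T_c$, put $\kappa=b_2^2/(\alpha\rho)$ and
$$B_1=b_3-\tfrac29\kappa,\qquad B_2=b_3-\tfrac{26}{27}\kappa,\qquad B_3=b_3-\tfrac{10}9\kappa,\qquad d=\tfrac{22}9\kappa-b_3 .$$
The *amplitudes* of $u$ are its coefficients on the modes $e_i=\cos(\pi x_i/L)$, $i\le m$.

**Theorem.** *Let $B_m\neq0$. There are a closed ball $\mathbb B$ and an open ball $U\subset\mathbb B$ about $0$ in $X$, and $c>0$, such that the following holds for all small $\varepsilon\ne0$. The state $0$ is asymptotically stable for $\varepsilon<0$ and unstable for $\varepsilon>0$.*

**(a)** *If $B_m>0$, the transition is of Type I: every solution starting in $U$ is global, and $\limsup_{t\to\infty}\|u(t)\|=O(|\varepsilon|^{1/2})$. For $\varepsilon>0$ there is an attractor $\Sigma$ homeomorphic to $\mathbb S^{m-1}$. It contains all nonzero equilibria in $\mathbb B$, and it attracts every solution from $U$ that does not tend to $0$.*

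**(b)** *If $B_m<0$, the transition is of Type II: for $\varepsilon>0$, the solutions starting in an open dense subset of $U$ leave $\mathbb B$. Afterwards $\langle u(t)^2\rangle\ge c$, along every continuation with nonincreasing energy.*

**(c)** *Suppose $m=1$ or $d\neq0$; the latter is automatic if $B_m<0$. The nonzero equilibria in $\mathbb B$ form $3^m-1$ branches and are nondegenerate. Exactly $2^k\binom mk$ branches have $k$ nonzero amplitudes. These lie on one side of $T_c$, which is the side $\varepsilon B_k>0$ when $B_k\ne0$.*

- *If $B_m<0$, all these equilibria are saddles.*
- *If $B_m>0$, the number of stable ones is $2$ for $m=1$ and $4$ for $m=2$. For $m=3$ it is $8$ if $d>0$ and $6$ if $d<0$.*
- *For $m=1$, the two equilibria are*
$$u=\pm\sqrt{\frac{4\varepsilon}{3B_1}}\,\cos\frac{\pi x_1}{L}-\frac{2b_2\varepsilon}{9\alpha\rho B_1}\cos\frac{2\pi x_1}{L}+O(|\varepsilon|^{3/2}).\tag{2}$$

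This is Theorems 3.1–3.3 of Liu, Sengul and Wang [LSW], with the types defined as in [MW2, Theorem 2.1]. Their numbers of saddles above $T_c$ are the partial sums of $4+4$ and of $8+12+6$. Three corrections to the statements in [LSW] are needed.

1. The threshold $\frac{22}9\kappa$ is printed there without its factor $1/\alpha$.
2. The second term of (2) is omitted there, although it is not $o(|\varepsilon|)$ when $b_2\ne0$.
3. The count of equilibria there uses the nondegeneracy of a cubic truncation, so it tacitly requires $d\neq0$ when $m\ge2$. This hypothesis cannot be dropped: §7.3 gives a cube with $d=0$ and at least $50$ bifurcating equilibria, rather than $26$.

For $m=2$ and $d=0$, §7.3 also recovers the count except at one value of $|\bar u-\frac12|$, which we leave undecided. Parts (a) and (b) have no exceptions.

### Previous work and what is new

Ma and Wang [MW1] treated constant mobility. Hsia [Hs] treated steady-state bifurcation with variable mobility. The only proof of the dynamical theorem that I know is that of [LSW]. It combines:

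- maximal regularity in little Nikolskii spaces;
- Mielke's quasilinear center manifold theorem;
- an approximation formula for the center manifold;
- a computation of the reduced equation, in which the terms containing $H'$ and $H''$ drop out;
- the transition theorems of Ma and Wang, and the count in [MW1].

Recent work on related problems, such as [GHW], also uses center manifolds.

What is new here is a proof that uses none of these ingredients. The independence of the mobility is visible from the start. Sections 2–6 are a complete proof unless $b_3/\kappa\in\{\frac29,\frac{26}{27},\frac{22}9\}$. Section 7 deals with these three values, at which the cubic truncation of [LSW] degenerates.

The individual techniques are classical. They are Lyapunov–Schmidt reduction with reflection symmetry (see [F]), the implicit function theorem for parabolic equations [A], and invariant cones [MS]. That a change of mobility leaves the energy landscape unchanged is emphasized in [LP].

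Besides basic functional analysis, we use two standard facts.

**(T1)** [Ha, Chapter 3] If the forward orbit of a set under a semiflow is eventually relatively compact, its $\omega$-limit set is compact, invariant, and attracts the set. If a continuous function strictly decreases on nonconstant orbits, the limit set of a relatively compact forward or backward orbit is a connected set of equilibria.

**(T2)** [W; Ha, Appendix] Consider a hyperbolic fixed point of a smooth, possibly noninvertible, map of a Banach space. The points with a forward (respectively backward) orbit in a suitable neighborhood form a smooth graph $W^s_{\rm loc}$ (respectively $W^u_{\rm loc}$), tangent to the stable (respectively unstable) subspace. These orbits converge to the fixed point.

**Notation.** Even reflection turns functions on $\Omega$ into functions on a 3-torus. Let $X^k$ be the space of mean-zero functions whose reflection lies in $H^k$. Then $X=X^2$, and $X^4$ encodes both boundary conditions. On the torus, $H^2$ is a Banach algebra on which smooth functions act smoothly by composition.

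Let $P$ be the orthogonal projection onto $N=\operatorname{span}(e_1,\dots,e_m)$, and let $Q=I-P$. We identify $y\in\mathbb R^m$ with the function $\sum y_ie_i$. Isometries of the box preserve (1) and $E$, and they realize the group $G$ of signed permutations of the $y_i$.

## 2. The free energy

The map $\mu:X\to X^0$ is analytic near $0$. Its derivative $\mathcal L=-\alpha\Delta-\alpha\rho-\varepsilon$ equals $-\varepsilon$ on $N$, and is positive and invertible on the range of $Q$. The implicit function theorem gives a unique small $v(y)$, analytic in $(y,\varepsilon)$, with
$$Pv(y)=y,\qquad Q\mu(v(y))=0.$$
Put $f(y)=E(v(y))$. Near $0$ the energy is strictly convex in the directions of $QX$, so
$$E(u)\ge f(Pu),\qquad D^2f(y)[\xi,\xi]=\min_{Pw=\xi}D^2E(v(y))[w,w].\tag{3}$$
Equilibria are the zeros of $\mu$. The small ones therefore correspond to the critical points of $f$, with the same Morse index and nullity.

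By symmetry, $f$ is a symmetric analytic function of $z_i=y_i^2$. Let $s_1,s_2,s_3$ be the elementary symmetric polynomials in the $z_i$. As a function on $\Omega$, $y^2=\frac12s_1+Y_1+Y_2$, where
$$Y_1=\tfrac12\sum z_i\cos(2\pi x_i/L),\qquad Y_2=2\sum_{i<j}y_iy_je_ie_j .$$
These are eigenfunctions of $\mathcal L$, with eigenvalues $3\alpha\rho-\varepsilon$ and $\alpha\rho-\varepsilon$. Also
$$\langle Y_1^2\rangle=\tfrac18\sum z_i^2,\qquad\langle Y_2^2\rangle=s_2,\qquad \langle y^3\rangle=0,\qquad\langle y^4\rangle=\tfrac38\sum z_i^2+\tfrac32s_2.$$
The equation $Q\mu=0$ gives $v(y)=y-b_2\mathcal L^{-1}(Y_1+Y_2)+O(|y|^3)$. Hence
$$f=-\frac\varepsilon4s_1+\frac{b_3}4\langle y^4\rangle-\frac{b_2^2}2\left(\frac{\langle Y_1^2\rangle}{3\alpha\rho-\varepsilon}+\frac{\langle Y_2^2\rangle}{\alpha\rho-\varepsilon}\right)+O(s_1^3),\tag{4}$$
that is,
$$4f=-\varepsilon s_1+\tfrac38\Phi+O(s_1^3+|\varepsilon|s_1^2),\qquad \Phi=B_1s_1^2-2d\,s_2.\tag{5}$$
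The other constants of the theorem arise from the identity $kB_1-(k-1)d=(2k-1)B_k$.

**Critical points.** Assume the hypothesis of (c), and put $g_i=4\,\partial f/\partial z_i$. Then $2\,\partial f/\partial y_i=y_ig_i$. By symmetry,
$$g_i-g_j=(z_i-z_j)h_{ij},$$
where $h_{ij}$ is analytic and equals $\frac34d$ at $z=0$, $\varepsilon=0$. So at a small critical point all nonzero $z_i$ are equal.

Say $z_1=\dots=z_k=\zeta>0$ and the others vanish. The remaining equation $g_1=0$ can be solved for $\varepsilon$:
$$\varepsilon=\varepsilon_k(\zeta)=\tfrac34(2k-1)B_k\,\zeta+O(\zeta^2).\tag{6}$$
The analytic function $\varepsilon_k$ is not identically zero. This is clear if $B_k\neq0$, and is checked in §7.2 otherwise. Thus $\varepsilon_k'(\zeta)\ne0$ for small $\zeta>0$. Choosing the nonzero coordinates and their signs gives $2^k\binom mk$ one-sided branches. For $m=1$ we obtain (2).

At the critical point with $y_1=\dots=y_k=\sqrt\zeta$, the matrix $2D^2f=(\delta_{ij}g_i+2y_iy_j\,\partial g_i/\partial z_j)$ has the following spectrum.

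| Eigenvectors | Eigenvalue | Sign | Multiplicity |
|---|---|---|---|
| $e_1+\dots+e_k$ (radial) | $-2\zeta\,\varepsilon_k'(\zeta)\,\partial_\varepsilon g_1$ | that of $\varepsilon_k'$ | $1$ |
| $e_i-e_j$, $\ i<j\le k$ | $2\zeta h_{ij}$ | that of $d$ | $k-1$ |
| $e_j$, $\ j>k$ | $g_j=-\zeta h_{1j}$ | that of $-d$ | $m-k$ |

So all these points are nondegenerate.

If $B_m<0$, then $d>0$ and the index is positive: use the last row for $k<m$ and the first for $k=m$.

If $B_m>0$, then $B_k>0$ for all $k\le m$. The index is $m-k$ if $d>0$, and $k-1$ otherwise.

This proves (c), once Lemma 3 below shows that the Morse index decides stability.

**Further consequences of $B_m>0$.** Here $d=0$ is allowed. Since $0\le2s_2\le(1-\frac1m)s_1^2$, the ratio $\Phi/s_1^2$ lies between the positive numbers $B_1$ and $(2m-1)B_m/m$. At a critical point $\sum z_ig_i=0$, so $\varepsilon s_1=(\frac34+o(1))\Phi$. Thus, for some $c_0>0$,
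$$4f\ge-\varepsilon s_1+c_0s_1^2,\qquad\text{and}\qquad f=-\big(\tfrac18+o(1)\big)\varepsilon s_1<0\ \text{ at nonzero critical points.}\tag{7}$$
On the $k$-th branch, $s_1\sim\frac43\varepsilon/(B_1-d+d/k)$. So when $d\neq0$, the critical values increase strictly with the index.

## 3. The flow

Let $\mathbb E=L^2(0,\tau;X^4)\cap H^1(0,\tau;X^0)\cap C([0,\tau];X)$, with the sum of the three norms.

**Lemma 1.** *There are $\tau>0$ and $C\ge1$ with the following properties. For small $\varepsilon$ and small $\varphi\in X$, equation (1) has a unique solution $u(t)=S_t\varphi$ in $\mathbb E$ with $u(0)=\varphi$. It depends smoothly on $(\varphi,\varepsilon)$, and $\|u\|_{\mathbb E}\le C\|\varphi\|$. On a small ball the map $S=S_\tau$ has relatively compact image, and*
$$\|DS-P\|\le\tfrac18.\tag{8}$$

*Proof.* The operator $\Lambda=\alpha H(0)\Delta(\Delta+\rho)$ is diagonal in the cosine basis. It vanishes on $N$, and is positive and comparable to $\Delta^2$ on the other modes. Choose $\tau$ with $\|e^{-\tau\Lambda}-P\|<\frac18$.

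The bilinear map $(a,b)\mapsto a\Delta b+\nabla a\cdot\nabla b$ is bounded from $H^2\times H^2$ to $L^2$, because $H^2\subset L^\infty$ and $H^1\subset L^4$. Hence
$$u\longmapsto\big(u_t-\operatorname{div}(H(u)\nabla\mu(u)),\ u(0)\big)\tag{9}$$
is smooth near $0$ from $\mathbb E$ to $L^2(0,\tau;X^0)\times X$, and is smooth in $\varepsilon$.

At $u=0$, $\varepsilon=0$, its derivative is $u\mapsto(u_t+\Lambda u,u(0))$. This is an isomorphism: solve mode by mode and use
$$\langle(u_t+\Lambda u)^2\rangle=\langle u_t^2\rangle+\langle(\Lambda u)^2\rangle+\tfrac{d}{dt}\langle u\Lambda u\rangle.$$
The implicit function theorem gives a unique small solution, its smoothness, its bound, and (8). The constants are uniform on shorter time intervals, and any solution with small initial value is small on a short interval. So uniqueness holds in all of $\mathbb E$.

Finally, the bound in $L^2(0,\tau;X^4)$ gives a time $t$ with $\|u(t)\|_{X^4}\le C\tau^{-1/2}\|\varphi\|$. Thus $S\varphi$ lies in the image of $[0,\tau]\times\{\text{a small closed ball of }X^4\}$ under the continuous map $(s,\psi)\mapsto S_s\psi$. This image is compact in $X$. ∎

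Solutions in $\mathbb E$ satisfy
$$\tfrac{d}{dt}E(u)=-\big\langle H(u)|\nabla\mu(u)|^2\big\rangle,\tag{10}$$
so (T1) applies to small orbits.

Fix $\mathbb B=\{\|u\|\le\delta\}$, with $\delta$ so small that everything above holds on a much larger ball. By (6) and (7), $0$ is the only equilibrium in $\mathbb B$ when $\varepsilon=0$. It follows that
$$u_n\in\mathbb B,\quad\varepsilon_n\to0,\quad\mu(u_n)\to0\text{ in }L^2\quad\Longrightarrow\quad u_n\to0\text{ in }X.\tag{11}$$
Indeed, $V'(u_n)$ is relatively compact in $L^2$, hence so is $\Delta u_n$. Every limit point of $u_n$ is an equilibrium for $\varepsilon=0$. In particular, the equilibria in $\mathbb B$ tend to $0$ with $\varepsilon$.

Call an operator $A$ on $X$ *admissible* if $\|A-P\|\le\frac18$. The operators $DS(u)$ are admissible, and so are their adjoints and their averages. Define the cone
$$\mathcal C=\{w:\|Qw\|\le\tfrac12\|Pw\|\}.$$

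**Lemma 2.** *An admissible $A$ maps $\mathcal C\setminus\{0\}$ into the interior of $\mathcal C$, and $\|PAw\|\ge\frac34\|Pw\|$ on $\mathcal C$. Moreover, $\mathcal C$ contains*

1. *every eigenvector of an admissible operator with eigenvalue greater than $1$;*
2. *the difference of any two points that have backward orbits in $\mathbb B$.*

*Proof.* If $w\in\mathcal C$, then $\|Aw-Pw\|\le\frac3{16}\|Pw\|$. This gives the first assertion. If $w\notin\mathcal C$, then $\|QAw\|\le\frac38\|Qw\|$.

In both cases 1 and 2, the vector is the last term of a bounded sequence $w_n=A_nw_{n-1}$, $n\le0$, with all $A_n$ admissible. If $w_0\notin\mathcal C$, then no $w_n$ lies in $\mathcal C$. So $\|Qw_0\|\le(\frac38)^{n}\|Qw_{-n}\|\to0$, a contradiction. ∎

**Lemma 3.** *A nondegenerate critical point $u_*\in\mathbb B$ of $E$ is a hyperbolic fixed point of $S$. The dimension of its unstable space is its Morse index, and $D^2E(u_*)$ is negative definite on that space.*

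*Proof.* By elliptic regularity, $u_*$ is smooth on the torus. Since $\mu(u_*)=0$, the linearized equation is
$$w_t=-M\,D\mu(u_*)w,\qquad M=-\operatorname{div}(H(u_*)\nabla\,\cdot\,).$$
Give $X^{-1}$ the inner product $\langle w\,M^{-1}w'\rangle$. Then $M\,D\mu(u_*)$ is the self-adjoint operator of the closed, semibounded form $D^2E(u_*)$ with domain $X^1$. It has compact resolvent and smooth eigenfunctions.

By the min–max principle, its numbers of negative and of zero eigenvalues are the index and the nullity of the form. The compact operator $DS(u_*)$ has the same eigenfunctions, with each eigenvalue $\lambda$ replaced by $e^{-\tau\lambda}$. ∎

This completes (c). Since $D^2f(0)=-\frac\varepsilon2I$, it also proves the assertion about the state $0$.

## 4. Type II

Let $B_m<0$ and $\varepsilon>0$. Let $\Gamma$ be the closed set of initial values whose solutions stay in $\mathbb B$ forever. There are finitely many equilibria in $\mathbb B$, all hyperbolic and unstable. By (T1), each solution from $\Gamma$ converges to one of them.

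**The set $\Gamma$ has no interior.** Let $u_*$ be one of these equilibria, and let $\ell$ be an eigenvector of $DS(u_*)^*$ with eigenvalue greater than $1$. It is orthogonal to the stable space. So by (T2), $W^s_{\rm loc}(u_*)$ lies in a hypersurface $\{\psi=0\}$ with $\nabla\psi(u_*)=\ell$.

By Lemma 2, $\ell$ is interior to $\mathcal C$. Restrict $\psi$ to a neighborhood where $\nabla\psi\in\mathcal C\setminus\{0\}$. Applying Lemma 2 to the adjoints $DS^*$ gives
$$P\nabla(\psi\circ S^n)\neq0\qquad\text{for all }n.$$
Thus the zero set of $\psi\circ S^n$ meets each affine space $\varphi+N$ in a Lebesgue null set. Countably many such zero sets cover $\Gamma$. Hence the complement of $\Gamma$ is dense, even within each $\varphi+N$.

**Solutions that leave do not return.** Let $U$ have radius less than $\delta/C$. Suppose a solution from $U$ first reaches norm $\delta$ at time $t_*$. By Lemma 1, $t_*>\tau$ and $\|u(t)\|\ge\delta/C$ on $[t_*-\tau,t_*]$.

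By (10), (11) and Poincaré's inequality, the energy drops on this interval by at least some $2c_1>0$, independent of small $\varepsilon$. Shrink $U$ so that $E\le c_1$ on it. Then for $t\ge t_*$,
$$-\gamma\langle u(t)^2\rangle\le E(u(t))\le-c_1.$$
This proves (b). Since $N$ consists of smooth functions, the escaping data are also open and dense in the smaller phase space of [LSW].

## 5. Type I

Let $B_m>0$ and $r=\delta/(2C)$. By (7) there is $\eta>0$ such that $f(y)>\eta$ for $r\le\|y\|\le2r$ and all small $\varepsilon$. Put
$$\mathcal K=\{u:\ \|Pu\|\le r,\ \|Qu\|\le r,\ E(u)\le\eta\}.$$
This set contains a ball $U$ independent of $\varepsilon$.

For $u\in\mathcal K$, (8) gives $\|Su-Pu\|\le r/4$. Also $f(PSu)\le E(Su)\le\eta$, so $\|PSu\|<r$. Hence $S\mathcal K\subset\mathcal K$. Solutions from $\mathcal K$ are therefore global and stay in $\mathbb B$.

By (T1), $\mathcal A=\omega(\mathcal K)$ is compact and invariant, and attracts $\mathcal K$. It is the union of all complete orbits in $\mathbb B$: as $t\to-\infty$, such an orbit approaches the equilibria, which are interior to $\mathcal K$.

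By (7), $E\le0$ at the equilibria, and hence on $\mathcal A$. For $u\in\mathcal A$, (3) and (7) now give $\|Pu\|=O(|\varepsilon|^{1/2})$. Since $u\in\mathcal C$ by Lemma 2, also $\|u\|=O(|\varepsilon|^{1/2})$. So the transition is of Type I.

Lemma 2 also shows that $P$ and $S$ are injective on $\mathcal A$. Thus $S_t$ is a flow on $\mathcal A$, and $P$ embeds $\mathcal A$ equivariantly in $\mathbb R^m$.

Now let $\varepsilon>0$. The disc $W^u_{\rm loc}(0)$ is tangent to $N$, so it projects onto a neighborhood of $0$. It is therefore a neighborhood of $0$ in $\mathcal A$. Consequently the full unstable manifold $W^u(0)$ is open in $\mathcal A$, and
$$\Sigma=\mathcal A\setminus W^u(0)$$
is compact and invariant. It contains the nonzero equilibria. By (T1) and (7), $\max_\Sigma E<-\eta'$ for some $\eta'>0$.

The set $\mathcal K\cap\{E\le-\eta'\}$ is a neighborhood of $\Sigma$. Its $\omega$-limit set is an invariant subset of $\mathcal A\cap\{E\le-\eta'\}$, and so lies in $\Sigma$. Thus $\Sigma$ is an attractor. By (T1), every solution from $U$ tends to $0$ or to $\Sigma$.

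## 6. The attractor is a sphere

Assume the hypothesis of (c); the case $d=0$ is treated in §7.1. Then $\Sigma$ is the union of the unstable manifolds of the nonzero equilibria. For $m=1$ it consists of two points.

Let $m\ge2$, and regard $\Sigma$ as a subset of $\mathbb R^m$. We show that its part $\Sigma_F$ in the chamber
$$F=\{y_1\ge\dots\ge y_m\ge0\}$$
is a simplex. The flow commutes with $G$, so no orbit enters or leaves a mirror. Hence $\Sigma_F$ is invariant. By §2 it contains one equilibrium on each edge of $F$. Call these $p_0,\dots,p_{m-1}$, where $p_j$ has index $j$. Their energies increase with $j$.

The projected unstable space of $p_j$ is invariant under the stabilizer of $p_j$. By Lemma 3 and (3), $D^2f$ is negative definite on it, so it does not contain the radial direction. Averaging over the stabilizer is the orthogonal projection onto that direction. So the projected unstable space is orthogonal to $p_j$.

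**The orbit from $p_1$ to $p_0$.** The $m-1$ walls through $p_1$ are mutually orthogonal. The projected unstable line at $p_1$ is therefore normal to one of them. The reflection $\sigma$ in that wall exchanges the two branches of $W^u(p_1)$. For $m=3$, the other reflection preserves each branch and the energy, so it fixes the branches pointwise.

Thus exactly one branch $\beta$ lies in $F$. It ends at $p_0$, the only equilibrium of lower energy in $F$. For $m=2$, $\Sigma_F$ is the arc $\overline\beta$, and its eight images form a circle. From now on let $m=3$.

**An orbit in $\Sigma$ that tends to $p_1$ lies in the mirror of $\sigma$.** Work in $X$, and let $\ell$ be the normal to $W^s_{\rm loc}(p_1)$ at $p_1$. It is the adjoint eigenvector for the simple unstable eigenvalue. Like the unstable eigenvector, it is odd under $\sigma$.

Suppose $u(t)\to p_1$ and $w=u-\sigma u\neq0$. Both $u$ and $\sigma u$ eventually lie on $W^s_{\rm loc}(p_1)$, so $(\ell,w)_X=o(\|w\|)$. On the other hand, $\ell,w\in\mathcal C$ by Lemma 2, and $P\ell$ and $Pw$ are both normal to the mirror. Hence $|(\ell,w)_X|\ge\frac34\|P\ell\|\,\|Pw\|$, a contradiction.

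**The triangle.** Orthogonal projection onto $p_2^\perp\subset\mathbb R^3$ is an equivariant chart on $W^u_{\rm loc}(p_2)$. In this chart $F$ is a sector, and $E$ has a nondegenerate maximum at the vertex. So a level set $J$ of $E$ in $\Sigma_F$, slightly below $E(p_2)$, is an arc that meets the walls only at its ends.

Parametrize $J$ by $\theta\in[0,1]$, with $\theta=1$ on the wall containing $p_1$. Every nonconstant orbit in $\Sigma_F$ other than $\beta$ crosses $J$ exactly once, and so inherits a label $\theta$. The orbit $\theta=1$ stays in its wall and ends at $p_1$. By the previous step, all the others end at $p_0$. Put $\theta=1$ on $\{p_1\}\cup\beta$ as well.

The function $\theta$ is continuous on $\Sigma_F\setminus\{p_0,p_2\}$. Off $\{p_1\}\cup\beta$, this holds because the time of crossing $J$ is continuous. Suppose that $u_n\to u\in\{p_1\}\cup\beta$ and $\theta(u_n)\to\theta_*<1$. Write $u_n=S_{t_n}j_n$ with $j_n\in J$; comparing energies shows that $t_n>0$ for large $n$. A bounded subsequence of $t_n$ would put $u$ on the orbit $\theta_*$. If instead $t_n\to\infty$, then $u_n\to p_0$, because that orbit tends to the asymptotically stable point $p_0$. Both are impossible.

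For each value of $\theta$, the energy takes every value between $E(p_0)$ and $E(p_2)$ exactly once. Therefore
$$u\longmapsto\Big(E(u),\ \big(E(u)-E(p_0)\big)\big(E(p_2)-E(u)\big)\,\theta(u)\Big)$$
is a continuous bijection from the compact set $\Sigma_F$ onto a closed topological disc. The boundary consists of the three arcs in which $\Sigma_F$ meets the walls.

So there is a homeomorphism $\Sigma_F\to\mathbb S^2\cap F$ that respects the walls. It extends by reflection to a homeomorphism $\Sigma\to\mathbb S^2$. This proves (a). ∎

## 7. The three exceptional ratios

### 7.1. The sphere when $d=0$

Section 5 applies unchanged. We show that every ray from $0$ meets $P\Sigma$ exactly once. The argument is a Lipschitz form of the normal hyperbolicity behind Field's invariant sphere theorem [F].

The set $PW^u(0)$ is bounded, contains $0$, and is open by invariance of domain. Its boundary lies in $P\Sigma$. So every ray meets $P\Sigma$.

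For uniqueness, we first approximate $S$ on $\mathcal A$. Put $\nu=2\rho H(0)$. We have $\mu(v(y))=2\nabla f(y)\in N$, so $v$ is smooth into $X^4$. Also $Dv=I+O(|y|)$, $H(v)=H(0)+O(|y|)$ and $\nabla f=O(|y|^3+|\varepsilon||y|)$. Hence $t\mapsto v(y-t\nu\nabla f(y))$ solves (1) up to an error $O(|y|^4+\varepsilon^2)$. Since (9) is a local diffeomorphism,
$$S(v(y))=v\big(y-\tau\nu\nabla f(y)\big)+O(|y|^4+\varepsilon^2).$$
This error is smooth in $(y,\varepsilon)$. By Taylor's formula, its $y$-derivative is $O(\varepsilon^{3/2})$ for $|y|=O(\sqrt\varepsilon)$.

Write the points of $\mathcal A$ as $v(y)+w(y)$, with $w(y)\in QX$ and $w(0)=0$. Measure $y$ in the norm of $X$. By Lemma 2, $\lambda=\operatorname{Lip}w\le1$. By (8),
$$S(v(y)+w(y))=v\big(y-\tau\nu\nabla f(y)\big)+Z(y),\qquad \operatorname{Lip}Z\le\tfrac18\lambda+O(\lambda\sqrt\varepsilon+\varepsilon^{3/2}),$$
and $Z(0)=0$. The image point has amplitudes $y^+=y-\tau\nu\nabla f(y)+PZ(y)$.

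Since $D(Qv)=O(\sqrt\varepsilon)$, the map $y\mapsto w(y^+)$ has Lipschitz constant at most $(1+o(1))\operatorname{Lip}Z$. By Lemma 2, the inverse of $y\mapsto y^+$ is $\frac43$-Lipschitz. So $\lambda\le2\operatorname{Lip}Z$, and therefore $\operatorname{Lip}Z=O(\varepsilon^{3/2})$.

Now use $d=0$ in (5). With $y=(4\varepsilon/3B_1)^{1/2}\xi$ and $h=\tau\nu\varepsilon/2$, the map becomes
$$\xi^+=\xi+h(1-|\xi|^2)\xi+\tilde Z(\xi),\qquad\tilde Z(0)=0,\quad\operatorname{Lip}\tilde Z=o(h),$$
on a uniformly bounded set. If $\xi^+$ is a point of least norm in $\Sigma$, then $|\xi^+|\le|\xi|$ forces $|\xi|\ge1-o(1)$. So $|\xi|\ge1-o(1)$ throughout $\Sigma$.

For two points of $\Sigma$, let $a=\big||\xi|-|\xi'|\big|$ and $b=\big|\xi/|\xi|-\xi'/|\xi'|\big|$. Then
$$a^+\le(1-h)a+o(h)(a+b),\qquad b^+\ge b-o(h)(a+b).$$
Choose the pair that maximizes $a^+-b^+$. Then $a-b\le a^+-b^+$, which forces $a\le b/2$, and hence $a^+-b^+\le0$. Since $S\Sigma=\Sigma$, we get $a\le b$ for all pairs. So radial projection $\Sigma\to\mathbb S^{m-1}$ is injective, and is a homeomorphism. ∎

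### 7.2. The branches when $B_k=0$

At an exceptional ratio $b_2\neq0$. Rescale so that $\alpha=\rho=b_2(T_c)=1$. With $\chi=(1-2\bar u)^2/(1-3\bar u+3\bar u^2)\in(0,1)$, the formula for $b_n$ gives, at $T_c$,
$$b_4=\tfrac98b_3^2(2\chi-\chi^2),\qquad b_5=\tfrac{27}{20}b_3^3(\chi+\chi^2-\chi^3).$$
Put $w_2=-\frac13Y_1-Y_2$ and $q=Q(b_3y^3+2yw_2)$. At $\varepsilon=0$ we have $v=y+w_2-\mathcal L^{-1}q+O(|y|^4)$, and the sixth-order part of $f$ is
$$f_6=\tfrac16b_5\langle y^6\rangle+b_4\langle y^4w_2\rangle+\tfrac32b_3\langle y^2w_2^2\rangle+\tfrac13\langle w_2^3\rangle-\tfrac12\langle q\mathcal L^{-1}q\rangle.$$
Expanding in cosines gives the following coefficients.

| | $\sum z_i^3$ | $\sum_{i\ne j}z_i^2z_j$ | $z_1z_2z_3$ |
|---|---|---|---|
| $\langle y^6\rangle$ | $5/16$ | $45/16$ | $45/4$ |
| $\langle y^4w_2\rangle$ | $-1/24$ | $-13/8$ | $-9$ |
| $\langle y^2w_2^2\rangle$ | $1/144$ | $133/144$ | $15/2$ |
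| $\langle w_2^3\rangle$ | $0$ | $-1/4$ | $-6$ |
| $\langle q\mathcal L^{-1}q\rangle$ | $\frac1{256}(b_3-\frac23)^2$ | $\frac1{16}(\frac32b_3-\frac73)^2$ | $\frac94(b_3-2)^2$ |

For $b_3=\frac29$ and $b_3=\frac{26}{27}$, respectively,
$$f_6(e_1)=\frac{1+(1-\chi)^2(4-2\chi)}{2592},\qquad f_6(e_1+e_2)=\frac{2189+(1-\chi)^2(19435-10985\chi)}{8748}.$$
Both are positive. If $\varepsilon_k$ vanished identically, then at $\varepsilon=0$ the function $f$ would vanish along the ray through $e_1+\dots+e_k$. So $\varepsilon_k\not\equiv0$. This completes the proof of the theorem. ∎

### 7.3. Why (c) needs $d\ne0$

This remark is not used in the proof. Keep the normalization of §7.2, with $b_3=\frac{22}9$.

The coefficients $b_2$ and $b_3$ are proportional to $T/T_c=1-\frac{11}6\chi\varepsilon$. In the basis $s_1^2,s_2$, the coefficient of $s_2$ in (4) is therefore $\frac1{144}(121\chi-70)\varepsilon+O(\varepsilon^2)$. The equation $g_i=0$ gives $\varepsilon=\frac53s_1+O(|z|^2)$. Substituting this and using the table, we find
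$$h_{ij}=-\tfrac1{108}(K_1s_1+K_2z_l)+O(|z|^2),$$
where $l$ is the third index and
$$K_1=1028-5445\chi+7018\chi^2-2662\chi^3,\qquad K_2=6736-19360\chi+17666\chi^2-5324\chi^3.$$

Take the cube with $\bar u=\frac13$ and $\gamma=\frac{29}{22}\alpha\rho$. Then $d=0$, $\chi=\frac13$, and $-K_1/K_2=2857/55306\in(0,\frac13)$. On the plane $z_1=z_2$, the implicit function theorem solves $g_1=h_{13}=0$, with $z_1/s_1\to-K_1/K_2$ as $\varepsilon\downarrow0$. This gives $24$ equilibria in addition to the $26$ on the symmetry axes.

For $m=2$ we have $z_l=0$. If $K_1\neq0$, the argument of §2 applies with $-K_1$ in place of $d$. It gives exactly $8$ nondegenerate equilibria, $4$ of them stable. The cubic $K_1$ alternates in sign at $\chi=0,1,\frac{13}{11},\infty$, so it has exactly one root in $(0,1)$. This root is the undecided value mentioned in §1.
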